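\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\vx}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Boundary slope diameter of arborescent knots]{Crossing number and boundary slope diameter of arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary slope diameter of a Montesinos knot is at most twice the number of crossings. We extend this bound to arborescent knots modelled on trees of arbitrary shape, under a numerical condition at each vertex. The threshold in this condition is optimal, and where the condition fails we compute the diameter exactly for a large class of alternating knots.
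\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $E(K)$. We write $\Cr(D)$ for the number of crossings of a diagram $D$, and $\Cr(K)$ for the crossing number of $K$. An orientable surface in $E(K)$ is \emph{essential} if it is incompressible and no component is boundary-parallel. A one-sided surface is always replaced by the boundary of its neighbourhood. The non-meridional boundary slopes of essential surfaces form a finite set of rational numbers \cite{H}, whose diameter is denoted by $\Diam(K)$.

Ichihara and Mizushima \cite{IM} proved that $\Diam(K)\le 2\,\Cr(K)$ for Montesinos knots, with equality for alternating ones. The two-bridge case is in \cite{MMR}, and a refinement is in \cite{IM2}. The inequality was expected to hold for all knots, but computations of Culler and Kabaya show that it fails for $8_{17}$; see \cite{Ho,IMNS}. Ishikawa, Mattman, Namiki and Shimokawa \cite{IMNS} showed that $\Diam(K)/\Cr(K)$ is unbounded already for unions of two Montesinos tangles. In this paper we study how far the inequality does extend among arborescent knots.

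A \emph{tangle tree} is a finite tree $\Gamma$ with a cyclically ordered list of \emph{summands} at each vertex. The list consists of the edges at that vertex and some non-zero rational numbers. To obtain a diagram $D$, arrange the summands of one vertex $v$ in a circle, as for a Montesinos knot. A number $R$ stands for the alternating diagram $D(R)$ of the $R$-tangle. An edge $vw$ stands, recursively, for the sum of the other summands of $w$, turned through a right angle. We assume that $D$ is a diagram of a knot $K$, and we make the usual normalizations (compare \cite{BS,IM}).
\begin{itemize}
\item Each vertex is either a \emph{node}, which has at least three summands other than integers, or a \emph{twist vertex}, whose summands are two edges and one integer.
\item Each vertex is either \emph{pure}, meaning that its numbers (if any) have a common sign, or \emph{mixed}, meaning that both signs occur and all its numbers satisfy $|R|<1$.
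\end{itemize}

Let $\Sigma(v)$ be the sum of the numbers at $v$. The tree is \emph{signed} if its vertices are labelled positive or negative, adjacent vertices have opposite labels, and $\Sigma(v)\ge0$ at positive vertices and $\Sigma(v)\le 0$ at negative ones. A signed tree is \emph{alternating} if all its vertices are pure. In that case $D$ is a reduced alternating diagram, so $\Cr(D)=\Cr(K)$. Put
\[
a(v)=\begin{cases}\sum_{R\text{ at }v}\lceil |R|\rceil&\text{if $v$ is pure},\\ |\Sigma(v)|&\text{if $v$ is mixed},\end{cases}
\qquad b(v)=\#\{\text{nodes adjacent to }v\}.
\]

\begin{theorem}[Main Theorem]\label{Thm:Main}
Let $\Gamma$ be a signed tangle tree with $a(v)\ge b(v)$ at every vertex. Then
\[
\Diam(K)\le 2\,\Cr(D).
\]
If every mixed vertex carries at least two numbers of each sign, in particular if $\Gamma$ is alternating, then
\[
\Diam(K)=2\,\Cr(D)=2\,\Cr(K).
\]
\end{theorem}

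For a tree with one vertex the hypothesis is vacuous, and $\Cr(D)=\Cr(K)$ by \cite[Theorem 10]{LT}. This recovers the theorem of \cite{IM}. In general the shape of the tree is unrestricted: any alternating tree satisfies the hypothesis after at most $b(v)$ crossings are added at each vertex $v$. For example, two adjacent nodes carrying $(1/2,1/3)$ and $(-1/2,-1/3)$ give the knot $10_{79}$, whose diameter is therefore $20$.

We can also measure what happens when the hypothesis fails. In \eqref{Eq:delta} we define an explicit quantity $\delta(v)\in[0,\infty]$ from the sign of $v$, the numbers at $v$ and $b(v)$. It vanishes when $a(v)\ge b(v)$. Call a set $W$ of vertices \emph{shielded} if every neighbour of a member of $W$ has, after its integer summands are deleted, two consecutive summands neither of which is an edge leading to $W$.

\begin{theorem}\label{Thm:Exact}
For every signed tangle tree,
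\[
\Diam(K)\le 2\,\Cr(D)+2\sum_v\delta(v).
\]
Equality holds if $\Gamma$ is alternating, the vertices with $a(v)<b(v)$ form a shielded set, and each of them carries a number.
\end{theorem}

\begin{corollary}\label{Cor:Iff}
Let $\Gamma$ be an alternating tree in which every vertex is a node and carries a number. Then $\Diam(K)=2\,\Cr(K)$ if and only if $a(v)\ge b(v)$ for all $v$.
\end{corollary}

For instance, let $1\le n<b$, and join a vertex carrying $-n$ to $b$ leaves carrying $(1/2,1/3)$. If $n$ is even, let one leaf carry $(1/3,2/3)$ instead, so as to obtain a knot. Then
\[
\Diam(K)=2\,\Cr(K)+2b(b-n)/n .
\]
Thus the threshold in Theorem \ref{Thm:Main} cannot be lowered, even by one at a single vertex.

Two cases are not settled here. If $\Gamma$ has several vertices and a mixed vertex carries just one number of some sign, we do not prove that $D$ is minimal, so the bound is in terms of $\Cr(D)$. For alternating trees that do not satisfy the equality conditions of Theorem \ref{Thm:Exact}, we obtain bounds but no exact value.

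We use the edgepaths of Hatcher and Thurston \cite{HT} and of Hatcher and Oertel \cite{HO}. These were adapted to arborescent knots in \cite{IMNS} in order to construct particular surfaces. For an upper bound we must control all essential surfaces, and this is done in Section 2. In Section 3 we add a multiple of the gluing equation at each vertex to the twist, which splits it into terms that can be bounded separately. Piecewise quadratic functions like the resulting ones also occur in work on the slope conjecture \cite{GLV}. Section 4 constructs the extremal surfaces. The idea of placing many vertical edges inside a tangle sum comes from \cite{IMNS}.

\section{Preliminary}

From now on $\Gamma$ is signed. Each vertex $v$ has an \emph{axis}. This is an unknotted circle bounding twice-punctured discs, the \emph{pages}, which cut $S^3$ into one ball for each summand of $v$. We tacitly intersect everything with $E(K)$. The boundary of each ball is then a four-holed sphere $Q$, on which the axis has slope $\infty$.

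The ball of a number $R$ is a \emph{collar} $Q\times I$ around a core containing two arcs of slope $R$. For an edge $vw$, its ball at $v$ and its ball at $w$ intersect in a collar. In this collar, slope $r$ for $v$ is slope $1/r$ for $w$.

\subsection{Boundary slopes for arborescent knots}

\subsubsection{Curve systems}
Fix $m\ge1$. A \emph{curve system} is a disjoint union of essential arcs and circles in $Q$ with $m$ endpoints on each boundary circle. By \cite{HT,HO}, it has $m$ pairs of arcs whose slopes are vertices of one triangle of the Farey tessellation. Circles occur only when all the arcs have one slope, and then they have that slope too. The proportions of the slopes among the arcs determine a point of the tessellation. The vertex of slope $r$ is written $\vx r$.

Define $(x,y)=\frac1m\sum(q,p)$, where the sum is over the pairs of arcs and the circles of finite slope $p/q$, with $q>0$. The intersection number with the axis is $2mx$. For $x\ge 1$, the coordinates of \cite{HO,IM} are $(1-1/x,\,y/x)$. Let $\kappa$ be the proportion of arcs of positive finite slope minus the proportion of arcs of negative finite slope.

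Let $(x',y')$ be the coordinates obtained after inverting all slopes. The proportions of arcs of slopes $\infty$ and $0$ are $\alpha=(1-x)_+$ and $\beta=(1-x')_+$, where $t_+=\max(t,0)$. The remaining slopes have a common sign $\varepsilon$; we put $\varepsilon=0$ if there are none. Then
\begin{equation}\label{Eq:Invert}
y=\varepsilon(x'-\alpha),\qquad y'=\varepsilon(x-\beta),\qquad \kappa=\varepsilon(1-\alpha-\beta).
\end{equation}

\subsubsection{Edgepaths}
Let $S$ be a surface whose boundary is transverse to the meridians and meets each of them $m$ times. Put $S$ in Morse position in each collar, and ignore trivial circles of intersection. We call $S$ \emph{normal} if no page or regular level contains a trivial arc of $S$.

The regular levels of a normal surface give curve systems. A saddle either leaves the corresponding point of the tessellation fixed, or moves it by $1/m$ along an edge. In the second case there are no circles just before or after the saddle. Thus each collar gives an \emph{edgepath}, from which we cancel all retracing. The collar is \emph{stationary} if no saddle moves the point, which may then lie inside a triangle. As in \cite{HO}, the edgepath $\gamma_R$ in the ball of $R$ is arranged to start at $\vx R$.

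The curve systems on the balls around a vertex $v$ satisfy the gluing consistency of \cite{HO}:
\begin{equation}\label{Eq:Glue}
\text{they have a common value }x=x_v,\text{ and }\textstyle\sum y=0.
\end{equation}
Indeed, for $x>0$ the number $my$ is the shift along the axis between the patterns on the two pages, and for $x=0$ every $y$ vanishes.

Edges between integers are \emph{vertical}, and edges at $\vx\infty$ are \emph{$\infty$-edges}. An edgepath is \emph{minimal} if it never runs along two sides of a triangle in succession. For rational tangles the next lemma is contained in \cite{HT}. We need it also in the collars of edges, where retracing need not be removable by isotopy.

\begin{lemma}\label{Lem:Minimal}
If $S$ is essential, then its edgepath in any collar is minimal.
\end{lemma}

\begin{proof}
Otherwise there is a triangle with vertices $r_1,r_2,r_3$ such that $S$ contains, at suitable levels, $m$ pairs of arcs of slope $r_2$ and at least one pair of each of the slopes $r_1,r_3$. The six arcs of these slopes cut $Q$ into four hexagons, and each boundary circle meets three of them.

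Let $T$ be the tree dual to the preimage of $S$ in the universal cover of $E(K)$. Since $S$ is essential, each boundary plane determines a line in $T$. Hence each boundary component of the universal cover $\widetilde Q$, with the boundary orientation, determines an oriented line, along which its meridian translates by $m$. Suppose two boundary components are joined by a lift of one of the six arcs. Then their lines overlap in at least one edge, and in at least $m$ edges if the slope is $r_2$. The lines traverse the overlap in opposite directions, because $\partial Q$ crosses an arc in opposite directions at its two ends.

The three lines of a lifted hexagon therefore meet pairwise but have no common edge. So they have exactly one common vertex, the \emph{centre}. Walking along $\partial\widetilde Q$, we enter the hexagon at one arc and leave it at another, and the two corresponding overlaps lie on opposite sides of the centre. Call the hexagon \emph{positive} if the second overlap lies ahead of the centre, and \emph{negative} otherwise. Since directions are opposite on overlaps, this does not depend on which of the three lines is used.

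As we pass from one hexagon to the next, the centre advances by the length of the overlap if both are positive. It retreats by that length if both are negative, and it stays fixed otherwise. After three steps it has advanced by $m$. Hence at least two of the three hexagons at each boundary circle are positive. Any two hexagons meet a common boundary circle, so at most one hexagon is negative. Some boundary circle then meets only positive hexagons. Along it the total advance is at least $m+2$, a contradiction.
\end{proof}

\subsubsection{Twists and boundary slopes}
For an edgepath $\gamma$, let $h(\gamma)$ be the total length of the edges along which the slope decreases, minus that of the edges along which it increases. Here $\infty$-edges are ignored. This is half of the twist used in \cite{HO,IM}. For an edge $e=vw$ of $\Gamma$, read its edgepath $\gamma$ from $w$ to $v$ in the slopes of $v$, and put
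\[
h(e)=h(\gamma)-\kappa(\text{initial point of }\gamma).
\]
Then a normal surface $S$ has boundary slope
\begin{equation}\label{Eq:Slope}
\tau_0+2h(S),\qquad\text{where}\quad h(S)=\sum_R h(\gamma_R)+\sum_e h(e).
\end{equation}
The constant $\tau_0$ depends only on $D$, and it changes sign under mirroring. This is the formula of \cite[p.~460]{HO} with the correction for rotation from \cite[Section 4]{IMNS}.

We recall the reason. At each level, the arcs of slope $\infty$, put in minimal position, mark a point on each of the four meridians. The mark lies between two sheets, or in the middle of the sheets of slope $\infty$. The marks depend only on the pages, so they agree for adjacent balls. Across a collar they pass $2m\,h(\gamma)$ sheets in total, counted with sign; a saddle joining an arc to a circle contributes opposite amounts at the two ends of the arc. In the collar of an edge the marks must also turn from slope $0$ to slope $\infty$. Averaged over the two directions of turning, they then pass $-2m\kappa$ sheets. The marks trace out framings of $K$ that do not depend on $S$, which gives \eqref{Eq:Slope}. This description also shows that $h(e)$ is unchanged when $v$ and $w$ are interchanged.

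\subsubsection{Good position}

\begin{proposition}\label{Prop:Position}
An essential surface with finite boundary slope can be made normal so that the following hold.
\begin{enumerate}
\item At each regular level of a collar adjacent to a vertex $v$, we have $x\ge x_v$ in the coordinates of $v$.
\item Let $u$ be a positive twist vertex carrying $n$. Then the ball of $n$ has $y=nx_u$. Moreover, for each neighbour of $u$, inequality (1) holds throughout the collars of both edges at $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
No trivial arc ends on a meridian, since $S$ is essential. Isotope $S$, fixing $\partial S$, to minimize its intersection with the axes of all vertices other than the positive twist vertices. Each of these axes can be pushed across a trivial arc in a page, or to any level of an adjacent collar, without meeting the others. This gives normality and (1) at these vertices.

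The region between the two neighbours of $u$ is a single collar, and the same argument applies to all of it. Choose a level in it at which $x$, in the coordinates of $u$, is least. Put the axis of $u$ on this level in minimal position. As pages, take the two halves of the level and a nearby parallel copy of one of them. Then $S$ is a product in the ball of $n$, so $y=nx_u$ there.
\end{proof}

Until the end of Section 3, $S$ is an essential surface in this position.

\begin{lemma}\label{Lem:Monotone}
Consider a non-stationary collar adjacent to $v$, with its edgepath directed towards $v$. The coordinates $(x,y)$ on the boundary of the ball are those of the terminal point. The edgepath consists of edges along which $x$ strictly decreases, followed by vertical edges.
\end{lemma}

\begin{proof}
Every point visited occurs at a level without circles. So Proposition \ref{Prop:Position} gives the first assertion, and shows that $x$ is least at the terminal point.

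A vertex of denominator $q\ge2$ has just two neighbours of denominator at most $q$. Their denominators are smaller than $q$, and they span a triangle with it. An $\infty$-edge and an adjacent vertical edge also lie in one triangle. By minimality, once $x$ increases it continues to increase, so it never increases. Likewise a vertical edge is never followed by an $\infty$-edge.
\end{proof}

\subsection{Crossing number of arborescent knots}

A diagram is \emph{adequate} if, in both the all-$A$ and the all-$B$ smoothing, no crossing touches the same circle twice. An adequate diagram is minimal \cite{T}. Its two state surfaces are essential \cite{O}, and their slopes differ by twice its number of crossings \cite{FKP}.

\begin{proposition}\label{Prop:Adequate}
Suppose that $a(v)\ge b(v)$ for all $v$, and that every mixed vertex carries at least two numbers of each sign. Then $D$ is adequate. Hence $\Cr(D)=\Cr(K)$ and $\Diam(K)\ge2\,\Cr(K)$.
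\end{proposition}

\begin{proof}
Split the integer parts of the numbers into single crossings. A pure vertex $v$ then carries $a(v)$ tangles, all with $|R|\le1$. By symmetry it suffices to treat the state that smooths positive tangles to the $0$-tangle and negative tangles to the $\infty$-tangle, apart from closed circles.

A \emph{branch} at $v$ is the sum of all summands of $v$ except one edge. We claim that a branch at a negative vertex is smoothed to $\infty$, and a branch at a pure positive vertex is smoothed to $0$. A sum is smoothed to $\infty$ exactly when some summand is, and rotation exchanges $0$ and $\infty$. So the claim follows by induction on the size of the branch. The only case to note is a negative vertex with no negative number. It has no number at all, so $b=0$, and its neighbours are twist vertices, which are pure.

No crossing of $D(R)$ touches the same circle or arc of the smoothed tangle twice. A crossing joins the two arcs only if $R=1$ or $R<0$. If $R=1$, the vertex is pure and positive, and all its summands are smoothed to $0$. So the two arcs lie on different circles.

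If $R<0$, the two arcs lie on different circles provided a second summand is smoothed to $\infty$. This is clear if the vertex is mixed or has $a\ge2$. Otherwise it is pure with $a=1$, so it has at least two edges and $b\le1$. It is then adjacent to a twist vertex, whose branch supplies the second summand.
\end{proof}

\section{Proof of the main theorem}

Put $\lambda_v=2-x_v$ at positive vertices and $\lambda_v=x_v$ at negative vertices. In both cases $\lambda_v=1$ when $x_v=1$. Adding $\lambda_v$ times equation \eqref{Eq:Glue} for every $v$ gives
\begin{equation}\label{Eq:Split}
h(S)=\sum_v\sum_{R\text{ at }v}\bigl(h(\gamma_R)+\lambda_v y_R\bigr)+\sum_e t(e).
\end{equation}
Here $y_R$ is the coordinate on the ball of $R$. For $e=vw$ we have set
\[
t(e)=h(e)+\lambda_vy_v+\lambda_wy_w,
\]
where $y_v$ and $y_w$ are the coordinates on the balls of $e$ at $v$ and at $w$. We bound the terms of \eqref{Eq:Split} in turn.

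\subsection{Rational tangles}

Let $R=p/q$. The monotonically decreasing basic edgepath of \cite{IM} runs through vertices
\[
R=p_\ell/q_\ell>\dots>p_1/q_1>p_0/q_0=\fl R
\]
with decreasing denominators. Write $\ell(R)=\ell$ for its length, which is $0$ for an integer. Lemma 3.1 of \cite{IM} states that
\begin{equation}\label{Eq:Crossings}
\Cr(D(R))=\ell(R)+\ell(-R)+\fl{|R|},
\end{equation}
and this is trivially true for integers as well.

Let $f_R$ be the function on $[0,\infty)$ whose graph is the polygon through $(0,0)$, $(q_0,p_0),\dots,(q_\ell,p_\ell)$, continued by a ray of slope $R$. Then
\begin{equation}\label{Eq:f}
f_R(x)\le Rx\quad(x\ge0),\qquad R\le f_R'(x)\le\lceil R\rceil\quad(x>1).
\end{equation}
To see the second statement, note that $p_j/q_j$ is the mediant of $p_{j-1}/q_{j-1}$ and the slope of the $j$-th segment. These two fractions bound an interval that contains $R$ and lies in $[\fl R,\lceil R\rceil]$. Put
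\[
F_R(x)=2\int_0^xf_R(t)\,dt,\qquad
g(x)=2\int_0^x\min(t,1)\,dt=2x-1+(1-x)_+^2 .
\]
For a negative vertex $v$, define
\begin{equation}\label{Eq:delta}
\delta(v)=\sup_{x\ge0}\Bigl(b(v)\,g(x)+\sum_{R\text{ at }v}F_R(x)\Bigr).
\end{equation}
For a positive vertex use $F_{-R}$ in place of $F_R$. For example, a vertex carrying only $-n$, with $1\le n\le b=b(v)$, has $\delta(v)=b(b-n)/n$.

\begin{lemma}\label{Lem:delta}
If $a(v)\ge b(v)$, then $\delta(v)=0$. If $v$ is pure and negative with $1\le a(v)<b(v)$, then $\delta(v)>0$, and the supremum is attained at a rational number $s_v>1$ with $\sum_R f_R(s_v)=-b(v)$.
\end{lemma}

\begin{proof}
We may assume that $v$ is negative. The function in \eqref{Eq:delta} is twice the integral of $\varphi(x)=b(v)\min(x,1)+\sum f_R(x)$. If $v$ is mixed, then $\sum f_R(x)\le-a(v)x$ by \eqref{Eq:f}. If $v$ is pure, then $\varphi(x)=(b(v)-a(v))x$ on $[0,1]$, and $\varphi$ is non-increasing on $[1,\infty)$ by \eqref{Eq:f}. In the pure case $\varphi$ also tends to $-\infty$ when $a(v)\ge1$. Both assertions follow.
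\end{proof}

\begin{lemma}\label{Lem:Rational}
Let $(x,y)$ be the coordinates on the ball of $R$, and let $h=h(\gamma_R)$. Then
\begin{align}
h+xy&\le \ell(R)+F_R(x),\label{Eq:Neg}\\
h+(2-x)y&\le \ell(R)+\fl R\bigl(1-(1-x)_+^2\bigr)-R\,(x-1)_+^2.\label{Eq:Pos}
\end{align}
Equality holds in \eqref{Eq:Neg} for stationary collars and for initial segments of the decreasing basic edgepath.
\end{lemma}

\begin{proof}
Suppose first that $x\ge1$. Along any edge other than an $\infty$-edge we have $dh=y\,dx-x\,dy$, since adjacent fractions have determinant $\pm1$. Hence $d(h+xy)=2y\,dx$. In particular, vertical edges do not change $h+xy$.

By Lemma \ref{Lem:Monotone}, the rest of a non-stationary edgepath is the graph of a function $y(t)$ on $[x,q]$. Edges do not cross, and the decreasing edge is the lower of the two leftward edges at each vertex. So $y(t)\ge f_R(t)$, and
\[
h+xy=pq-2\int_x^qy(t)\,dt\le pq-F_R(q)+F_R(x).
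\]
Equality holds along the decreasing basic edgepath, and its terminal point shows that $pq-F_R(q)=\ell(R)$. Equality also holds for a stationary collar, where $h=0$, $x\ge q$ and $y=Rx$. This proves \eqref{Eq:Neg}. Subtracting $2(x-1)y$ and using \eqref{Eq:f}, we obtain
\[
h+(2-x)y\le\ell(R)+\fl R-2\int_1^x\bigl(f_R(x)-f_R(t)\bigr)dt\le \ell(R)+\fl R-R(x-1)^2 .
\]

Now suppose that $x<1$. The edgepath ends on the $\infty$-edge at an integer $z\ge\fl R$, and $y=zx$. The first case gives $h+z\le\ell(R)+\fl R$. Hence $h+\theta z\le\ell(R)+\theta\fl R$ for every $\theta\le1$. Take $\theta=x^2$ and $\theta=x(2-x)$.
\end{proof}

\subsection{Edges of the tree}

Let $e=vw$, with $v$ positive and $w$ negative. In the collar of $e$ we write $(x,y)$ for the coordinates of $v$ and $(x',y')$ for those of $w$. The edgepath is directed from $w$ to $v$.

\begin{lemma}\label{Lem:Edge}
One of the following holds.
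\begin{enumerate}
\item $y_v=y_w=t(e)=0$.
\item There is a curve system $J$ with $x(J)=x_v$ and $x'(J)=x_w$. The edgepath reaches $J$ along edges vertical for $w$, and continues along edges vertical for $v$ on which $|y|$ increases. Moreover,
\[
t(e)=\varepsilon(J)\bigl(g(x_w)-(1-x_v)_+^2\bigr),
\]
and the second factor is non-negative when $\varepsilon(J)\ne0$.
\end{enumerate}
In either case $t(e)\le g(x_w)$.
\end{lemma}

\begin{proof}
Suppose the collar is stationary. If all arcs have slope $0$, or all have slope $\infty$, then (1) holds. Otherwise a circle would increase both $x$ and $x'$. By Proposition \ref{Prop:Position} the two ends then have the same curve system, which we take as $J$.

Suppose the collar is not stationary, and apply Lemma \ref{Lem:Monotone} at both ends. The edges vertical for $w$ come first, and those vertical for $v$ come last. On any other edge, $x$ strictly decreases and $x'$ strictly increases. The only edge on which the denominator decreases while the absolute value of the numerator increases is the one from $\vx0$ to $\vx\infty$. It cannot be preceded by an edge vertical for $w$, or followed by one vertical for $v$. So if it occurs, it contains the whole edgepath, and (1) holds. Otherwise let $J$ be the point between the two vertical parts.

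Along an edge vertical for $v$ we have $\lambda_v=1$, and $h+y$ is constant. The same is true for $w$. So $t(e)$ can be computed as if the edgepath were constant at $J$. By \eqref{Eq:Invert},
\begin{align*}
t(e)&=\varepsilon\bigl((2-x)(x'-\alpha)+x'(x-\beta)-(1-\alpha-\beta)\bigr)\\
&=\varepsilon\,(2x'-1+\beta^2-\alpha^2)=\varepsilon\,\bigl(g(x')-\alpha^2\bigr).
\end{align*}
If $\varepsilon\ne0$, then $\alpha\le\min(x',1)$, and so $\alpha^2\le g(x')$.
\end{proof}

The next lemma is the reason why $b(v)$ counts only nodes.

\begin{lemma}\label{Lem:Twist}
If $e_1=uw_1$ and $e_2=uw_2$ are the edges at a positive twist vertex $u$, then $t(e_1)+t(e_2)\le0$.
\end{lemma}

\begin{proof}
Let $u$ carry $n>0$. Let $y_i$ be the coordinate on the ball of $e_i$ at $u$, and put $s_i=x_{w_i}$. We may assume that $t(e_1)>0$. Then Lemma \ref{Lem:Edge} gives $J_1$ with $\varepsilon(J_1)=1$, and $s_1>0$, $y_1>0$. By Proposition \ref{Prop:Position}, $y_2=-y_1-nx_u<0$. So case (2) holds for $e_2$ as well, with some $J_2$. It suffices to show that $\varepsilon(J_2)=-1$ and $s_2\ge s_1$, since the sum is then $g(s_1)-g(s_2)\le0$.

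If $x_u\ne1$, there are no edges vertical for $u$. Hence $y_i=\varepsilon(J_i)\bigl(s_i-(1-x_u)_+\bigr)$, and both claims follow.

If $x_u=1$, the edgepath of $e_2$ runs vertically from $y=-s_2$ down to $y_2$. Slope $r$ in the collar of $e_2$ is slope $-r-n$ in the collar of $e_1$. In the latter coordinates this run covers the interval $[s_2-n,\,y_1]$. Along it, Proposition \ref{Prop:Position}(2) applied to $w_1$ gives $|y|\ge s_1>0$. Since $y_1>0$, we conclude that $s_2-n\ge s_1$. Again both claims follow.
\end{proof}

\subsection{Crossing number and diameter}

Put
\[
L(\Gamma)=\sum_R\ell(R)+\sum_{R>0}\fl R .
\]
The mirror tree $\overline\Gamma$ is obtained by reversing the signs of all numbers and all vertices. By \eqref{Eq:Crossings},
\begin{equation}\label{Eq:L}
L(\Gamma)+L(\overline\Gamma)=\Cr(D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Main} and of the inequality in Theorem \ref{Thm:Exact}]
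We estimate \eqref{Eq:Split}. At a positive vertex $v$ we have $\Sigma(v)\ge0$. So by \eqref{Eq:Pos} its numbers contribute at most $\sum\ell(R)+\sum_{R>0}\fl R$. At a negative vertex $w$, the numbers contribute at most $\sum(\ell(R)+F_R(x_w))$ by \eqref{Eq:Neg}.

The edges at positive twist vertices contribute at most $0$ in total, by Lemma \ref{Lem:Twist}. Each negative vertex $w$ lies on exactly $b(w)$ further edges, and each of these contributes at most $g(x_w)$ by Lemma \ref{Lem:Edge}. Therefore
\[
h(S)\le L(\Gamma)+\sum_{w\text{ negative}}\delta(w).
\]
Applied to the mirror image, this gives
\[
-h(S)\le L(\overline\Gamma)+\sum_{v\text{ positive}}\delta(v).
\]
By \eqref{Eq:Slope} and \eqref{Eq:L}, we have $\Diam(K)\le2\,\Cr(D)+2\sum_v\delta(v)$. Theorem \ref{Thm:Main} now follows from Lemma \ref{Lem:delta} and Proposition \ref{Prop:Adequate}.
\end{proof}

\section{Alternating knots with larger diameter}

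In this section $\Gamma$ is alternating. Let $B$ be the checkerboard surface of $D$ whose Tait graph joins the summands of positive vertices in parallel and those of negative vertices in series. It has $x=1$ at positive vertices and $x=0$ at negative ones, and $h(e)=0$ for every edge. In the ball of $R$, its edgepath is the decreasing basic edgepath, continued to $\vx0$ if $R>0$ and to $\vx\infty$ if $R<0$. This is seen by building $D(R)$ one crossing at a time.

Hence $B$ has slope $r(B)=\tau_0+2L(\Gamma)$, and the other checkerboard surface has slope $r(B)-2\,\Cr(K)$. Both are essential \cite{A,O}.

\begin{proposition}\label{Prop:Construct}
Let $W$ be a shielded set of negative vertices, each satisfying $1\le a(w)<b(w)$. Then $r(B)+2\sum_{w\in W}\delta(w)$ is a boundary slope of $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:Exact} and Corollary \ref{Cor:Iff} from the proposition]
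Apply the proposition to the negative vertices with $a<b$, and in the mirror image to the positive ones. The two slopes obtained differ by $2\,\Cr(K)+2\sum\delta(v)$. This gives the equality in Theorem \ref{Thm:Exact}.

In the corollary, sufficiency is Theorem \ref{Thm:Main}. Conversely, suppose that $a(w)<b(w)$. The set $\{w\}$ is shielded, since the neighbours of $w$ are nodes. Hence $\Diam(K)\ge2\,\Cr(K)+2\delta(w)>2\,\Cr(K)$.
\end{proof}

It remains to prove the proposition, and we may assume $W\neq\emptyset$.

\subsection{Construction of the surface}

Every neighbour of $w\in W$ is a node, so $w$ has exactly $b(w)\ge2$ edges. At each vertex $v$ adjacent to $W$, choose two consecutive summands as in the definition of a shielded set, and call the place between them the \emph{gap}. By flypes, move the integer parts of all numbers at $v$ into the gap. This does not change $r(B)$.

Cut $E(K)$ along one level sphere in the collar of each edge at $W$, and call these spheres \emph{holes}. We obtain a piece $M_w$ for each $w\in W$, and a piece for each component of $\Gamma-W$. Let $m$ be sufficiently divisible.

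\subsubsection{The pieces $M_w$}
Let $s_w$ be as in Lemma \ref{Lem:delta}. In the ball of each number $R$ at $w$, take an $m$-sheeted surface of \cite{HO} with coordinates $(s_w,f_R(s_w))$. It is given by an initial segment of the decreasing basic edgepath, or by a constant edgepath. On each hole prescribe the curve system with coordinates $(s_w,1)$. Since $\sum f_R(s_w)+b(w)=0$, these data glue to a surface in $M_w$. Seen from the neighbouring vertex, the curve system on a hole has coordinates $(1,s_w)$.

\subsubsection{The other pieces}
Let $M$ be one of the other pieces. Fill each hole of $M$ with a crossing, and for each hole insert one extra crossing in the corresponding gap, keeping the diagram alternating. Let $G$ be the resulting Tait graph. It is a $2$-connected plane graph without loops. For each hole it has a \emph{hole edge} $\eta$ and a parallel edge $\eta^*$ in the gap. We pair these so that the cycles $\eta\cup\eta^*$ do not cross one another.

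A summand of a positive vertex that is a number in $(0,1)$, or an edge not leading to $W$, is a series connection of at least two parts. The gap is flanked by two such summands. Consequently:
\begin{itemize}
\item[$(*)$] No bigon face of $G$ is bounded by one hole edge and one non-hole edge.
\end{itemize}

Take disjoint spheres that meet the projection sphere transversely in the circles $\eta\cup\eta^*$, slightly perturbed. They meet $M$ in pairs of pants $P_\eta$. Each $P_\eta$ meets $B$ in two arcs, one in each of the discs of $B$ at the ends of $\eta$. Smooth $(B\cap M)\cup\bigcup P_\eta$ along these arcs to a branched surface $\mathcal B$. We do this so that each side of $P_\eta$ joins the top of one disc to the bottom of the other, just as the corresponding side of the half-twisted band along $\eta^*$ would.

In $M$, take the surface carried by $\mathcal B$ with weight $m$ on $B$ and weight $ms_w$ on $P_\eta$, where $w$ is the vertex beyond the hole $\eta$. Each copy of $P_\eta$ acts as a saddle of the kind given by a positive crossing in the gap. So the copies of $P_\eta$ add decreasing vertical edges of total length $s_w$ there, and they change the coordinates on the hole from $(1,0)$ to $(1,s_w)$.

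\subsubsection{The slope}
The pieces fit together to a normal surface $S$. We may assume that $S$ is two-sided, since passing to the boundary of its neighbourhood merely doubles $m$.

Compare $h(S)$ with $h(B)$. Each edge at $w$ contributes $s_w$ from the gap and $-\kappa=-1$ from its collar. By Lemma \ref{Lem:Rational}, each number $R$ at $w$ contributes $F_R(s_w)-s_wf_R(s_w)$. The total at $w$ is
\[
b(w)(2s_w-1)+\sum_RF_R(s_w)=\delta(w).
\]
Thus $\partial S$ has slope $r(B)+2\sum_{w\in W}\delta(w)$.

\subsection{Essentiality}

Let $Y\subset X$ be connected submanifolds of $E(K)$ transverse to $S$. Say that $Y$ is \emph{tight} in $X$ if $\pi_1Y\to\pi_1X$ is injective and, in the universal cover of $X$, each component of the preimage of $S\cap X$ meets each lift of $Y$ in a connected or empty set. Tightness is transitive. If $X$ is cut along disjoint surfaces that are tight in the adjacent pieces, then each piece is tight in $X$, because the lifted pieces are arranged in a tree. We shall show that each hole is tight on both sides.

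\begin{lemma}\label{Lem:Page}
For $w\in W$ and a number $R$ at $w$, both pages are tight in the ball of $R$.
\end{lemma}

\begin{proof}
Let $S_R$ be the surface in this ball. Since $x>1$, it cuts a page into discs, each with two or three sides on $S_R$. Any two of these sides are joined by an arc of the axis or of a meridian. It suffices to show that no such arc $\xi$ is homotopic, with endpoints fixed, into $S_R$. For then the dual tree of the lifted page maps to the dual tree of the lifted ball without folding, and hence embeds. This also gives $\pi_1$-injectivity, since the group of the page acts freely on its tree.

For a constant edgepath, $S_R$ is a union of discs, and the ends of $\xi$ lie on different discs.

For a non-constant edgepath we use \cite[Theorem 1]{HT}: a minimal edgepath for a two-bridge knot gives a $\pi_1$-injective and boundary-injective surface, for any number of sheets and any choice of saddles. Our edgepath extends to such an edgepath. This disposes of the arcs $\xi$ that can be slid into a meridian.

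Any other $\xi$ lies in the axis and is the core of a saddle. This saddle continues the edgepath in a direction in which $x$ decreases. Suppose that $\xi$ is homotopic into $S_R$. If the continuation is minimal, then the extended surface contains a null-homotopic loop running once over the new saddle, contrary to \cite{HT}.

Otherwise the last edge and the new edge lie in one triangle. The last saddle of $S_R$ gives an arc $\xi'$ across the annulus of $Q-S_R$ that is homotopic into $S_R$. Since the slopes of $\xi$ and $\xi'$ are adjacent, these two arcs combine to a meridional arc between consecutive sheets. That arc is then homotopic into $S_R$, which we have excluded.
\end{proof}

\begin{lemma}\label{Lem:Mw}
Each hole of $M_w$ is tight in $M_w$.
\end{lemma}

\begin{proof}
The piece $M_w$ consists of a solid torus $V$ around the axis and $b(w)\ge2$ blocks, one between each two consecutive holes. Each block is attached to $V$ along a longitudinal annulus. It is either a thickened page or a chain of rational tangle exteriors glued along pages. The surface meets $V$ in meridian discs. By Lemma \ref{Lem:Page}, all pages and longitudinal annuli of $\partial V$ are tight in $M_w$.

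A hole $Q$ has three parts: two pages, which lie in different blocks, and an annulus in $\partial V$. The lifts of these parts in a lift $\widetilde Q$ form a tree. It maps to the tree formed by the lifts of $V$ and of the blocks. This map is locally injective, because the group of a page injects into that of its block and contains the group of the attaching annulus. So the map is injective.

Suppose a lifted component of the surface meets two parts of $\widetilde Q$. Then it crosses every lifted attaching annulus between them, in an arc with an end on $\widetilde Q$. It meets each part in a connected set. Hence it meets $\widetilde Q$ in a connected set.
\end{proof}

For the other pieces we use the following theorem of Floyd and Oertel \cite[Theorem 2]{FO}. Consider a branched surface in a compact, orientable, irreducible and boundary-irreducible $3$-manifold. Suppose that it has no discs or half-discs of contact and no monogons, and that its horizontal boundary is incompressible and boundary-incompressible in the complement of its fibred neighbourhood. Then every surface that it carries with positive weights is incompressible.

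\begin{lemma}\label{Lem:M}
Each hole of a piece $M$ other than the $M_w$ is tight in $M$.
\end{lemma}

\begin{proof}
Let $N$ be the complement in $M$ of a fibred neighbourhood of $\mathcal B$, and let $\partial_h$ be the horizontal boundary. Each hole meets $N$ in two discs. Each of these has four sides in $\partial_h$, on the top and bottom of the two discs of $B$ at the ends of $\eta$.

\emph{Step 1.} We claim that $\partial_h$ is $\pi_1$-injective in $N$, and that neither of the following is homotopic in $N$ into $\partial_h$:
\begin{itemize}
\item[(i)] a meridional arc from the top to the bottom of a disc of $B$;
\item[(ii)] an arc in a hole joining two different sides of one of the discs above.
\end{itemize}
The argument is the classical one for checkerboard surfaces. The manifold $N$ lies in the exterior of $G$, which consists of two balls glued along the faces of $G$. So a path in $N$ spells a word in the faces, and the reduced word is a homotopy invariant.

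A path in $\partial_h$ can be homotoped in $\partial_h$ to follow a walk along non-hole edges without backtracking. Along each edge it crosses the projection sphere once: on the right, say, when it goes down, and on the left when it goes up. Two successive crossings therefore lie in the faces at two different corners of a vertex. These faces are distinct, because $G$ is $2$-connected. Hence the word is reduced, and its length is that of the walk. This proves injectivity.

An arc as in (i) or (ii) spells at most one letter. If it spells none, it joins different vertices of $G$, which a walk of length zero cannot do. If it spells one letter, the walk is a single non-hole edge on the same face. This edge would be a loop, or it would bound a bigon face with a hole edge, contrary to $(*)$. The claim follows.

\emph{Step 2.} Double $M$ and $\mathcal B$ along the holes to get $\widehat M$ and $\widehat{\mathcal B}$. In the double branched cover of $K$, each node gives a Seifert piece with incompressible boundary, and each twist vertex gives a thickened torus. So the holes are incompressible. Also $M$ is irreducible, since its complement in $S^3$ is connected. Hence $\widehat M$ is irreducible. Its boundary consists of tori and it is not a solid torus, so it is boundary-irreducible.

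The branch locus of $\widehat{\mathcal B}$ consists of disjoint properly embedded arcs, so there is no disc of contact. An outermost piece of a half-disc of contact would give a sector that is a disc with just one side on the branch locus. The sectors along the smoothed arcs, and those coming from the $P_\eta$, have more sides. So this sector is the double of a simply connected component of $B\cap M$ cut along the $P_\eta$, having just one cut side.

Such a component is a tree of discs and bands. Every disc in it, except the one with the cut side, meets at least two bands. Hence it has no bands at all. Then some $\eta$ and $\eta^*$ are consecutive at a vertex of $G$ and bound a bigon face, contrary to $(*)$.

Now let $\Delta$ be a compressing disc, a boundary-compressing disc or a monogon for the doubled horizontal boundary. At most one arc of $\partial\Delta$ lies outside the horizontal boundary. Each component of the vertical boundary is a rectangle ending on $\partial\widehat M$. So this exceptional arc can be slid either into the horizontal boundary or to an arc of type (i) away from the holes.

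Choose $\Delta$ to meet the holes minimally. If it meets them, some outermost subdisc avoids the exceptional arc. By Step 1, the arc that cuts off this subdisc has both ends on the same side, and the injectivity of $\partial_h$ then lets us reduce the intersection. So $\Delta$ lies in one copy of $N$, which contradicts Step 1.

\emph{Step 3.} By the theorem of Floyd and Oertel, the double of $S\cap M$ is incompressible. It is two-sided, so its lifts to the universal cover of $\widehat M$ are simply connected. Suppose a lifted component of $S\cap M$ met a lifted hole in two arcs. Together with its reflection in that hole, it would contain a loop crossing one of these arcs exactly once. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Construct}]
By Lemmas \ref{Lem:Mw} and \ref{Lem:M}, each hole is tight in $E(K)$. Hence so is a meridian in its boundary. Thus no meridional arc between consecutive sheets is homotopic into $S$.

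Compress $S$ as far as possible. This does not change $\partial S$. It also preserves the property just proved, since a path in the compressed surface can be pushed off the compressing discs. If all components with boundary were boundary-parallel annuli, an innermost one would violate this property. So some component with boundary is essential, and its slope is $r(B)+2\sum_{w\in W}\delta(w)$.
\end{proof}

\end{document}
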